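\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Tr}{X^{\mathrm{Tr}}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\si}{\mathscr{T}_{\mathrm{Sin}}}
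\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\Bs}{\mathbb{B}}
\newcommand{\Ls}{\mathbb{L}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of the bound on singular times for SPDE\lowercase{s}]
{A short proof of the dimension bound on\\ singular times for SPDE\lowercase{s}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agresti proved that the singular times of a weak solution to a semilinear SPDE
have dimension at most $1-\ell\,\e$, and are null in that dimension, if the
solution has the weak-strong uniqueness property and is $\ell$-integrable in
time with values in a space that exceeds critical regularity by $\e$. We give a
short proof. The lifetime of strong solutions is estimated by a Picard
iteration, stopped as soon as an increment is too large, so the equation is
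never truncated. Chebyshev's inequality then gives the Minkowski and Hausdorff
bounds. The argument needs the energy to be finite only almost surely. We also
deduce the $1/2$-bound and the bounds under supercritical Serrin conditions for
the stochastic 3D Navier-Stokes equations, from linear theory and an elementary
weak-strong uniqueness argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A weak solution to a parabolic equation can often be restarted, at almost every
time, as a strong one. It then stays regular for a period that depends only on
its size at the moment of the restart. Hence the solution must be large before
each \emph{singular time}, and an energy bound limits how often this can happen.
For the 3D Navier-Stokes equations (NSEs) this reasoning is due to Leray
\cite{Leray}. It leads to Scheffer's bound $1/2$ on the Hausdorff dimension of
the singular times \cite{Scheffer}, to the box-counting versions of Robinson and
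Sadowski \cite{RS} and Kukavica \cite{Kukavica}, and to the conditional bounds
of Giga \cite{Giga}.

Agresti \cite{A} recently carried this theory over to SPDEs with multiplicative
noise. His main result is an abstract bound \cite[Theorem 3.8]{A}, which he
applies to the stochastic NSEs in \cite[Theorems 5.5 and 5.6]{A}. The purpose of
this note is to give simpler proofs of these three theorems in their full
generality. The whole proof of the abstract bound is in Section \ref{s:proof}.

\subsection{The stochastic 3D Navier-Stokes equations}
The motivating example is the system
\begin{equation}\label{eq:NSE}
\partial_t u=\Delta u-\p[\nabla\cdot(u\otimes u)]
+\sum_{n\geq1}\p[(\sigma_n\cdot\nabla)u+\mu_nu]\circ\dot W^n
\quad\text{on }\T^3 .
\end{equation}
Here $\p$ is the Helmholtz projection, the fields $\sigma_n$ are divergence
free, and $(\sigma_n)_n$, $(\mu_n)_n$ are H\"older continuous with any positive
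exponent. Roughly speaking, a time is \emph{$\varepsilon$-singular} if one cannot
guarantee, with probability larger than $1-\varepsilon$, that $u$ is regular
around it. These times form the set $\si^\varepsilon$, and
$\si=\bigcup_\varepsilon\si^\varepsilon$. We write $\M^d$ for the upper
Minkowski content and $\HH^d$ for the Hausdorff measure.

\begin{theorem}[Agresti -- Informal version of Theorem \ref{t:NSE}]
Let $u$ be an annealed strong Leray-Hopf solution to \eqref{eq:NSE}. Then
$\M^{d}(\si^\varepsilon)=\HH^{d}(\si)=0$ for $d=\frac12$. If $u$ has finite
$p_0$-th moment in $L^{p_0}_tL^{q_0}_x$, where $q_0>3$ and
$\frac2{p_0}+\frac3{q_0}>1$, then the same holds for
$d=\frac{p_0}2(\frac2{p_0}+\frac3{q_0}-1)$.
\end{theorem}

\subsection{The abstract bound}
The general statement concerns the equation
\begin{equation}\label{eq:SEE}
\dd v+Av\,\dd t=F(v)\,\dd t+(Bv+G(v))\,\dd W,\qquad v(s)=\xi,
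\end{equation}
where $(A,B)$ has stochastic maximal $L^p$-regularity. Let $\Tr$ be the space of
initial data, and suppose that its smoothness exceeds the critical one by
$\e>0$.

\begin{theorem}[Informal version of Theorem \ref{t:main}]
Let $u$ have paths in $L^\ell_{\loc}([0,\infty);\Tr)$, where $\ell\,\e<1$.
Suppose that, for almost every $s$, it agrees with the solution to
\eqref{eq:SEE} with datum $u(s)$ for as long as that solution exists. Then
\[
\M^{1-\ell\e}(\si^\varepsilon)=0\quad\text{for all }\varepsilon\in(0,1),
\qquad \HH^{1-\ell\e}(\si)=0 .
\]
\end{theorem}

This is slightly stronger than \cite[Theorem 3.8]{A}, where a moment of the
energy is required; see Remark \ref{r:comparison}.

\subsection{Strategy and related literature}
To our knowledge, the only earlier proof is the one in \cite{A}. We keep its
framework and its two-part plan, which is Leray's: bound the lifetime of strong
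solutions from below, and then count. The simplifications are as follows.

\smallskip
\emph{The lifetime.} The difficulty is that maximal regularity controls only
moments, so the Picard iterates do not stay in a ball pathwise. In
\cite[Section 4.2]{A} the nonlinearity is therefore multiplied by a cutoff
depending on the whole past of the solution. One proves a global Lipschitz
estimate for the truncated nonlinearity, solves the truncated equation, removes
the cutoff, and localizes in $\Omega$. We iterate the original equation, and stop
when the $n$-th increment reaches $2^{-n}M$ for some $n$. Until then all iterates
lie in the ball of radius $M$, where the deterministic contraction estimate
applies. The probability of stopping early is bounded by a geometric series.

Controlling infinitely many approximations by one stopping time is not a new
idea. Glatt-Holtz and Ziane \cite{GZ} do so for Galerkin approximations, and
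Kukavica and Xu \cite{KX} for a series of solutions to truncated equations. What
we observe is that, for Picard increments, this device makes truncation
unnecessary and gives the exponent dictated by scaling. The deterministic input,
Lemma \ref{l:Lip}, is the interpolation computation behind
\cite[Lemma 4.2]{A}; we include its proof.

\smallskip
\emph{The count.} In \cite{A}, a Vitali covering first shows that the content is
finite. It follows that $\si^\varepsilon$ is Lebesgue null, and since this set is
closed, the content vanishes. We also use disjoint intervals, as in \cite{RS},
but compare their total length with the measure of a superlevel set of
$\|u\|_{\Tr}$. This gives zero content in one step, and needs no moments.

\smallskip
\emph{The NSEs.} The treatment in \cite{A} uses two families of spaces, their
compatibility, and weak-strong uniqueness in the critical class $C_tL^3_x$. We
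choose one family, in which strong solutions automatically lie in
$L^2_tL^\infty_x$. There the classical energy argument for weak-strong uniqueness
applies (see, e.g., \cite{RRS}). The $1/2$-bound becomes the case
$(p_0,q_0)=(2,6)$ of the conditional bound.

\smallskip
No result of \cite{A} is used, and the published facts that we do use are stated
in Subsections \ref{ss:SMR} and \ref{ss:NSprelim}. We do not revisit the
complementary results of \cite{A}, such as the endpoint $\e=0$ or the existence
of Leray-Hopf solutions.

\subsection{Notation}
We work on a filtered probability space whose $\sigma$-algebra $\F_0$ contains
the null sets. Processes are progressively measurable, and
$\inf\emptyset=\infty$. Real and complex interpolation are denoted by
$(\cdot,\cdot)_{\theta,p}$ and $[\cdot,\cdot]_\theta$, and $\gamma(H,X)$ is the
space of $\gamma$-radonifying operators. The constant $C$ may change from line to
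line.

\section{Preliminaries}

\subsection{Minkowski content and Hausdorff measure}
Let $\NN(S,h)$ be the least number of balls of radius $h$ that cover $S$. For
$S\subseteq[0,\infty)$ and $d\in(0,1)$, set
\[
\M^d(S)=\sup_{T<\infty}\,\limsup_{h\downarrow0}\,h^d\,\NN(S\cap[0,T],h).
\]
Clearly, $\M^d(S)=0$ implies $\HH^d(S)=0$. The dimensions $\dim_{\M}S$ and
$\dim_{\HH}S$ are the infima of those $d$ for which $\M^d(S)$ and $\HH^d(S)$
vanish, respectively.

\subsection{Maximal regularity and local solutions}\label{ss:SMR}
A \emph{setting} $(X_0,X_1,p,\kappa)$ consists of UMD Banach spaces of type $2$
with $X_1\embed X_0$ densely, and of numbers $p\in[2,\infty)$ and
$\kappa\in[0,\frac p2-1)\cup\{0\}$. Put
\[
a=\frac{1+\kappa}p,\qquad X_\theta=[X_0,X_1]_\theta,\qquad
\Tr=(X_0,X_1)_{1-a,p}.
\]
By the reiteration theorem and the embedding $(X_0,X_1)_{\beta,1}\embed X_\beta$
(see \cite{BL}), for $\beta\in(1-a,1)$,
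\begin{equation}\label{eq:reiteration}
\|x\|_{X_\beta}\leq C\|x\|_{\Tr}^{1-\theta}\|x\|_{X_1}^\theta,
\qquad\text{where }\ a\theta=a-(1-\beta).
\end{equation}
Let $L^r_\kappa(s,t;X)$ be the $L^r$-space for the measure
$(t'-s)^\kappa\,\dd t'$ on $(s,t)$. H\"older's inequality gives
$L^p_\kappa\embed L^2$ on bounded intervals. For a fixed initial time $s$, the
space $C([s,t];\Tr)\cap L^p_\kappa(s,t;X_1)$ is normed by
\[
\nn{v}_t=\sup_{[s,t]}\|v\|_{\Tr}+\|v\|_{L^p_\kappa(s,t;X_1)} .
\]
This quantity is continuous and nondecreasing in $t$.

Let $W$ be a cylindrical Brownian motion on a separable Hilbert space $H$, and
write $\Phi=(F,G)$ and $V=X_0\times\gamma(H,X_{1/2})$. The coefficients $A,B,F,G$
may depend on $(t,\omega)$ in a strongly progressively measurable way.

\begin{assumption}\label{a:equation}
The following conditions hold.
\begin{enumerate}[{\rm(1)}]
\item The linear operators $(A,B):X_1\to V$ are uniformly bounded and have
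\emph{stochastic maximal $L^p$-regularity}. That is, for each $T$ there is $K$
with the following property. If $0<s<t\leq T$,
$\xi\in L^p_{\F_s}(\Omega;\Tr)$ and $(f,g)\in L^p(\Omega;L^p_\kappa(s,t;V))$ is
progressive, then
\begin{equation}\label{eq:linear}
\dd z+Az\,\dd t=f\,\dd t+(Bz+g)\,\dd W,\qquad z(s)=\xi,
\end{equation}
has a strong solution on $[s,t]$ such that
\begin{equation}\label{eq:SMR}
\E\nn{z}_t^p\leq K^p\,
\E\big[\|\xi\|_{\Tr}^p+\|(f,g)\|^p_{L^p_\kappa(s,t;V)}\big].
\end{equation}
\item $\Phi(0)$ is bounded on $[0,T]\times\Omega$ for each $T$. There are
$\rho_j>0$ and $\beta_j\in(1-a,1)$, $1\leq j\leq m$, such that for $x,y\in X_1$,
\[
\|\Phi(x)-\Phi(y)\|_V\leq C\sum_{j}
\big(1+\|x\|_{X_{\beta_j}}^{\rho_j}+\|y\|_{X_{\beta_j}}^{\rho_j}\big)
\|x-y\|_{X_{\beta_j}} .
\]
\item The number $\e$ satisfies
$0<\e\leq\e_j:=\frac{\rho_j+1}{\rho_j}(1-\beta_j)-a$ for all $j$.
\end{enumerate}
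\end{assumption}

Condition (1) is often stated only for $\xi=0$, as in \cite{A}. The general case
follows by subtracting a function with trace $\xi$; see
\cite[Proposition 3.10]{AV1}.

A \emph{strong solution} $(v,\zeta)$ to \eqref{eq:SEE} or \eqref{eq:linear}
consists of a stopping time $\zeta\geq s$ and a process with paths in
$C([s,\zeta];\Tr)\cap L^p_\kappa(s,\zeta;X_1)$ that satisfies the integrated
equation in $X_0$ on $[s,\zeta]$. A pair $(v,\tau)$ is a \emph{local solution} if
there are stopping times $\zeta_k\uparrow\tau$ such that each $(v,\zeta_k)$ is a
strong solution. It is \emph{maximal} if it extends every local solution. For
every $\F_s$-measurable $\xi:\Omega\to\Tr$, equation \eqref{eq:SEE} has a maximal
solution \cite[Theorem 4.8]{AV1}. This qualitative fact serves only to give a
meaning to the statements below.

\section{Singular times and the abstract bound}

Let $u:[0,\infty)\times\Omega\to\Tr$ be progressively measurable. For $s>0$, let
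$(v_s,\tau_s)$ be the maximal solution to \eqref{eq:SEE} with $\xi=u(s)$. The
following notion was introduced in \cite[Definitions 3.2 and 3.3]{A}.

\begin{definition}[Singular times]\label{d:singular}
Let $\varepsilon\in(0,1)$. A time $t>0$ is \emph{$\varepsilon$-regular} if there
are $s<t$ and a stopping time $\tau\geq s$ such that $\P(\tau>t)>1-\varepsilon$
and, after modification on a $\dd t\otimes\P$-null set,
\begin{equation}\label{eq:class}
u\in L^p_{\loc}((s,\tau);X_1)\cap C((s,\tau);\Tr)\quad\text{a.s.}
\end{equation}
The remaining times $t\geq0$ form the set $\si^\varepsilon$, and
$\si=\bigcup_{\varepsilon\in(0,1)}\si^\varepsilon$.
\end{definition}

\begin{assumption}\label{a:u}
The process $u$ has the following properties.
\begin{enumerate}[{\rm(1)}]
\item {\rm(Weak-strong uniqueness)} For a.e.\ $s>0$, we have $u=v_s$ a.e.\ on
$[s,\tau_s)\times\Omega$.
\item {\rm(Finite energy)} There is $\ell>0$ such that
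$\int_0^T\|u\|_{\Tr}^\ell\,\dd s<\infty$ a.s.\ for all $T<\infty$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Size of the set of singular times]\label{t:main}
Let Assumptions \ref{a:equation} and \ref{a:u} hold with $\ell\,\e<1$. Then, for
all $\varepsilon\in(0,1)$,
\[
\M^{1-\ell\e}(\si^\varepsilon)=0\qquad\text{and}\qquad\HH^{1-\ell\e}(\si)=0 .
\]
In particular, $\dim_{\M}\si^\varepsilon\leq1-\ell\,\e$ and
$\dim_{\HH}\si\leq1-\ell\,\e$.
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{r:comparison}
In \cite[Theorem 3.8]{A} it is assumed that
$\E[\one_{\Omega_k}\int_0^T\|u\|_{\mathcal Z}^\ell\,\dd s]<\infty$, where
$\mathcal Z\embed\Tr$, $\ell\geq1$ and $\F_0\ni\Omega_k\uparrow\Omega$. This
implies Assumption \ref{a:u}(2). The excess used there is
\[
\mathsf{Exc}=\Big(1+\frac1{\max_j\rho_j}\Big)\min_j\frac{\rho_j\,\e_j}{\rho_j+1}
\leq\min_j\e_j .
\]
So that theorem follows by taking $\e=\mathsf{Exc}$. The better value
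$\e=\min_j\e_j$ appears in \cite[Remark 3.9]{A} under a splitting assumption on
$F$ and $G$, which is not needed here.
\end{remark}

\section{The lifetime of strong solutions and the proof of the bound}
\label{s:proof}

The theorem rests on the following form of \cite[Proposition 4.1]{A}. It says
that a solution is likely to survive for a time $h$ if its datum is small
compared with $h^{-\e}$.

\begin{proposition}[Lifetime estimate]\label{p:life}
Let Assumption \ref{a:equation} hold and let $T<\infty$. There is $C_T\geq1$ such
that, for all $s\in(0,T]$, $h\in(0,1]$ and $\F_s$-measurable
$\xi:\Omega\to\Tr$, the lifetime $\tau$ of the maximal solution to
\eqref{eq:SEE} satisfies
\[
\P(\tau<s+h)\leq C_T\,\E\big[\min\{1,\,h^{\e}(1+\|\xi\|_{\Tr})\}^p\big].
\]
\end{proposition}

We deduce the theorem first, and prove the proposition in Subsection
\ref{ss:Picard}.

\subsection{Counting singular times -- Proof of Theorem \ref{t:main}}
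\label{ss:count}
Fix $\varepsilon$ and $T$. Put $S=\si^\varepsilon\cap[0,T]$, $U=1+\|u\|_{\Tr}$
and $c=\varepsilon/(3C_T)$. Choose $R$ so large that the event
$\Omega'=\{\int_0^TU^\ell\,\dd s\leq R\}$ has probability at least $1-c$.

Let $h\in(0,1]$ and $t\in S\cap[h,T]$. For a.e.\ $s\in(t-h,t)$ we have $u=v_s$ on
$(s,\tau_s)$, so \eqref{eq:class} holds with $\tau=\tau_s$. Since $t$ is not
$\varepsilon$-regular, it follows that
$\varepsilon\leq\P(\tau_s\leq t)\leq\P(\tau_s<s+h)$. By Proposition \ref{p:life},
\[
3c\leq\E\big[\min\{1,h^\e U(s)\}^p\big]
\leq c+\P(\Omega\setminus\Omega')+\P\big(\Omega'\cap\{h^\e U(s)>c\}\big).
\]
Thus the last probability is at least $c$ for a.e.\ $s\in(t-h,t)$.

Take a maximal family $t_1,\dots,t_N$ of points of $S\cap[h,T]$ at mutual
distance at least $h$. Then $\NN(S,h)\leq N+1$, and the intervals $(t_i-h,t_i)$
are disjoint. Integrating over them and using Chebyshev's inequality, we get
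\[
cNh\leq\int_0^T\P\big(\Omega'\cap\{h^\e U(s)>c\}\big)\,\dd s
\leq\frac{h^{\ell\e}}{c^\ell}\,
\E\Big[\one_{\Omega'}\int_0^TU^\ell\,\one_{\{U>ch^{-\e}\}}\,\dd s\Big].
\]
The expectation tends to $0$ as $h\downarrow0$, by dominated convergence. Hence
$h^{1-\ell\e}\NN(S,h)\to0$, which proves $\M^{1-\ell\e}(\si^\varepsilon)=0$.
Finally, $\si=\bigcup_{k\geq2}\si^{1/k}$ is a countable union of
$\HH^{1-\ell\e}$-null sets. \qed

\begin{remark}\label{r:class}
The class in \eqref{eq:class} entered the proof only because it contains the
paths of $v_s$ on $(s,\tau_s)$ for a.e.\ $s$. The theorem therefore holds for the
singular times defined by any class with this property.
\end{remark}

\subsection{A stopped Picard iteration -- Proof of Proposition \ref{p:life}}
\label{ss:Picard}
We start with the usual deterministic Lipschitz estimate on a ball.

\begin{lemma}\label{l:Lip}
Let $s\leq t\leq s+h$ with $h\leq1$, and let $\nn{v}_t,\nn{v'}_t\leq M$. Then
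\[
\|\Phi(v)-\Phi(v')\|_{L^p_\kappa(s,t;V)}
\leq C_0\sum_j\big(h^{1-\beta_j}+(h^\e M)^{\rho_j}\big)\,\nn{v-v'}_t ,
\]
where $C_0$ does not depend on $s,t,h,M,v,v'$ or $\omega$.
\end{lemma}

\begin{proof}
Fix $j$, and let $\theta$ be as in \eqref{eq:reiteration} with $\beta=\beta_j$.
The number $a/k-a\theta$ equals $1-\beta_j$ for $k=1$, and
$\rho_j\e_j/(\rho_j+1)$ for $k=\rho_j+1$. In both cases it is positive, so
$kp<p/\theta$. The interval $(s,t)$ has weighted measure at most $h^{ap}$. Hence
H\"older's inequality and \eqref{eq:reiteration} give
\begin{equation}\label{eq:interp}
\|v\|_{L^{kp}_\kappa(s,t;X_{\beta_j})}
\leq h^{a/k-a\theta}\|v\|_{L^{p/\theta}_\kappa(s,t;X_{\beta_j})}
\leq Ch^{a/k-a\theta}\,\nn{v}_t .
\end{equation}
By H\"older's inequality again, the $L^p_\kappa$-norm of the $j$-th term in
Assumption \ref{a:equation}(2) is at most
\[
\|v-v'\|_{L^p_\kappa}
+\big(\|v\|^{\rho_j}_{L_\kappa^{(\rho_j+1)p}}
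+\|v'\|^{\rho_j}_{L_\kappa^{(\rho_j+1)p}}\big)\|v-v'\|_{L_\kappa^{(\rho_j+1)p}},
\]
where all spaces are $X_{\beta_j}$-valued. Insert \eqref{eq:interp} and use
$h^{\e_j}\leq h^\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:life}]
Let $K$ be the constant in \eqref{eq:SMR} for the time horizon $T+1$. Choose
$\lambda,h_0\in(0,1]$ such that
\begin{equation}\label{eq:choice}
KC_0\sum_j\big(h_0^{1-\beta_j}+\lambda^{\rho_j}\big)\leq\tfrac14 .
\end{equation}
For $h>h_0$ the claim holds with $C_T=h_0^{-\e p}$. So let $h\leq h_0$, and put
\[
M=\lambda h^{-\e},\qquad\Gamma=\{\|\xi\|_{\Tr}\leq M/2\}\in\F_s .
\]

\emph{Step 1: The iteration.} Set $v_0=0$ and $\zeta_0=s+h\one_\Gamma$. Let $z_1$
be the solution to \eqref{eq:linear} on $[s,s+h]$ with datum $\one_\Gamma\xi$ and
forcing $\Phi(0)$. Given $z_n$, define
\[
v_n=v_{n-1}+z_n,\qquad
\zeta_n=\zeta_{n-1}\wedge\inf\big\{t\in[s,s+h]:\nn{z_n}_t\geq2^{-n}M\big\},
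\]
and let $z_{n+1}$ be the solution to \eqref{eq:linear} on $[s,s+h]$ with datum
$0$ and forcing
\[
\one_{[s,\zeta_n]}\big(\Phi(v_n)-\Phi(v_{n-1})\big).
\]
The process $t\mapsto\nn{z_n}_t$ is continuous and adapted, and its initial value
is at most $2^{-n}M$. Hence $\zeta_n$ is a stopping time and
$\nn{z_n}_{\zeta_n}\leq2^{-n}M$. Summing, we see that $v_n$ and $v_{n-1}$ lie in
the ball of radius $M$ for $\nn{\cdot}_{\zeta_n}$. By Lemma \ref{l:Lip} and
\eqref{eq:choice}, the forcing has $L^p_\kappa$-norm at most
$\nn{z_n}_{\zeta_n}/(4K)$. So $z_{n+1}$ is well defined, and \eqref{eq:SMR} gives
\[
\E\nn{z_{n+1}}_{s+h}^p\leq4^{-p}\,\E\nn{z_n}_{s+h}^p .
\]

\emph{Step 2: Early stopping is unlikely.} If $\zeta_n<\zeta_{n-1}$, then
$\nn{z_n}_{s+h}\geq2^{-n}M$. By Chebyshev's inequality, and \eqref{eq:SMR} for
$z_1$,
\begin{equation}\label{eq:sum}
\begin{aligned}
\sum_{n\geq1}\P(\zeta_n<\zeta_{n-1})
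&\leq\sum_{n\geq1}\frac{2^{np}\,4^{-(n-1)p}}{M^p}\,\E\nn{z_1}_{s+h}^p\\
&\leq Ch^{\e p}\big(1+\E[\one_\Gamma\|\xi\|_{\Tr}^p]\big).
\end{aligned}
\end{equation}
By the Borel-Cantelli lemma, the sequence $(\zeta_n)$ is a.s.\ eventually
constant. Its limit $\zeta$ is therefore a stopping time, and $\P(\zeta<\zeta_0)$
is bounded by \eqref{eq:sum}.

\emph{Step 3: Conclusion.} Since $\nn{z_n}_\zeta\leq2^{-n}M$, the iterates $v_n$
converge in $\nn{\cdot}_\zeta$ to a process $v$, uniformly in $\omega$. On
$[s,\zeta]$ the forcings telescope, so $v_{n+1}$ solves \eqref{eq:linear} there
with datum $\one_\Gamma\xi$ and forcing $\Phi(v_n)$. By Lemma \ref{l:Lip} and
$L^p_\kappa\embed L^2$, all integrands in this equation converge in
$L^2((s,\zeta)\times\Omega)$. Thus $(v,\zeta)$ is a strong solution to
\eqref{eq:SEE} with datum $\one_\Gamma\xi$. Outside $\Gamma$ we have $\zeta=s$,
so resetting $v(s)=\xi$ there gives a strong solution with datum $\xi$. By
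maximality, $\tau\geq\zeta$. Hence
\[
\P(\tau<s+h)\leq\P(\Omega\setminus\Gamma)
+Ch^{\e p}\big(1+\E[\one_\Gamma\|\xi\|_{\Tr}^p]\big).
\]
To finish, note that $\min\{1,h^\e(1+\|\xi\|_{\Tr})\}$ dominates each of
$\frac\lambda2\one_{\Omega\setminus\Gamma}$, $h^\e$ and
$h^\e\one_\Gamma\|\xi\|_{\Tr}$.
\end{proof}

The proof of Theorem \ref{t:main} is complete.

\section{Application to the stochastic 3D Navier-Stokes equations}

We keep the hypotheses of \cite[Assumption 5.1]{A}. The coefficients
$\sigma_n(t,x)\in\R^3$ and $\mu_n(t,x)\in\R^{3\times3}$ are Borel measurable, and
$\nabla\cdot\sigma_n=0$. For some $\gamma>0$, the sequences $(\sigma_n)_n$ and
$(\mu_n)_n$ are bounded in $C^\gamma(\T^3;\ell^2)$, uniformly in time.

\subsection{Preliminaries}\label{ss:NSprelim}
Let $\Ls^q$, $\Hs^{\nu,q}$ and $\Bs^\nu_{q,p}$ be the Lebesgue, Bessel potential
and Besov spaces of divergence-free fields on $\T^3$. We write $(\cdot,\cdot)$
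and $\|\cdot\|$ for the scalar product and the norm of $L^2$. Put
$L_nv=\p[(\sigma_n\cdot\nabla)v+\mu_nv]$. Equation \eqref{eq:NSE} is understood
in its It\^o form, namely \eqref{eq:SEE} with $G=0$ and
\begin{equation}\label{eq:ABF}
\begin{gathered}
Av=-\Delta v-\frac12\sum_n\p\big[\nabla\cdot(L_nv\otimes\sigma_n)+\mu_nL_nv\big],\\
Bv=(L_nv)_n,\qquad F(v)=-\p[\nabla\cdot(v\otimes v)] .
\end{gathered}
\end{equation}
Let $S_n=\frac12(\mu_n+\mu_n^\top)$ and
$\EE(y,v)=-(\nabla y,\nabla v)+\sum_n(L_ny,S_nv)$. The formal adjoint of $L_n$ on
$\Ls^2$ satisfies $L_n+L_n^\top=2\p S_n$. Therefore, for $y,v\in\Hs^{1,2}$,
\begin{equation}\label{eq:form}
-\langle Ay,v\rangle-\langle Av,y\rangle+\sum_n(L_ny,L_nv)=\EE(y,v)+\EE(v,y).
\end{equation}

Call a setting $(\Hs^{\nu-1,q},\Hs^{\nu+1,q},p,\kappa)$ \emph{admissible} if
$|\nu|<\gamma$, and either $p>2$ and $q\in[2,\infty)$, or $p=q=2$. In such a
setting, $X_\theta=\Hs^{\nu-1+2\theta,q}$ and $\Tr=\Bs^{\nu+1-2a}_{q,p}$. We use
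the following linear result of Agresti and Veraar.

\begin{theorem}[Turbulent Stokes system \cite{AVNS,AVtorus}]\label{t:Stokes}
In every admissible setting, $(A,B)$ satisfies Assumption
\ref{a:equation}{\rm(1)}. Solutions to \eqref{eq:linear} with paths in
$L^p_\kappa(s,\zeta;X_1)$ are unique, for each bounded stopping time $\zeta$. If
$p>2$ and $\kappa=0$, their paths belong to
$H^{\theta,p}(X_{1-\theta})\embed C^{\theta-1/p}(X_{1-\theta})$ for all
$\theta\in(\frac1p,\frac12)$.
\end{theorem}

For $\mu_n=0$ this is \cite[Theorem 3.2]{AVNS}. By the multiplication estimates
in \cite[Proposition 4.1]{AVtorus}, the terms of $(A,B)$ that contain $\mu_n$ are
bounded from $X_\theta$ to $V$ for some $\theta<1$. Such terms may be added by
\cite[Theorem 3.2]{AVtorus}.

Linear uniqueness allows us to move between settings.

\begin{lemma}\label{l:transfer}
Let $(z,\zeta)$ be a strong solution to \eqref{eq:linear} in an admissible
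setting, with $g=0$ and $\zeta$ bounded. Let $(Y_0,Y_1,r,0)$ be admissible, and
suppose that $\xi\in Y^{\mathrm{Tr}}$ and $f\in L^r(s,\zeta;Y_0)$ a.s. Then, a.s.,
$z\in C([s,\zeta];Y^{\mathrm{Tr}})\cap L^r(s,\zeta;Y_1)$. If $r>2$, then also
$z\in C^{\theta-1/r}([s,\zeta];Y_{1-\theta})$ for $\theta\in(\frac1r,\frac12)$.
\end{lemma}

\begin{proof}
Restrict to $\{\|\xi\|_{Y^{\mathrm{Tr}}}\leq N\}$, and stop when
$\|f\|_{L^r(s,t;Y_0)}$ reaches $N$. Theorem \ref{t:Stokes} gives a solution with
the claimed regularity. For $\nu>-\gamma$ close to $-\gamma$, both this solution
and $z$ solve the equation in the setting $(\Hs^{\nu-1,2},\Hs^{\nu+1,2},2,0)$, so
they coincide. For a.e.\ $\omega$, the restriction and the stopping have no
effect once $N$ is large.
\end{proof}

\subsection{Singular times of Leray-Hopf solutions}
We recall the class of solutions from \cite[Definition 5.2]{A}.

\begin{definition}\label{d:LH}
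A progressive $\Hs^{1,2}$-valued process $u$ is an \emph{annealed strong
Leray-Hopf solution} if there are $\F_0\ni\Omega_k\uparrow\Omega$ such that, with
$\E_k=\E[\one_{\Omega_k}\,\cdot\,]$, the following hold for all $k$.
\begin{enumerate}[{\rm(1)}]
\item The paths of $u$ are weakly continuous in $\Ls^2$, and for all $T<\infty$,
\[
\textstyle\E_k\big[\sup_{[0,T]}\|u\|^2+\int_0^T\|\nabla u\|^2\,\dd t\big]<\infty .
\]
\item The integrated It\^o form of \eqref{eq:NSE} holds when tested against
$\Hs^{1,2}$.
\item For a.e.\ $s$ and all bounded stopping times $\zeta\geq s$,
\begin{equation}\label{eq:energy}
\E_k\|u(\zeta)\|^2\leq\E_k\|u(s)\|^2+2\,\E_k\int_s^\zeta\EE(u,u)\,\dd t .
\end{equation}
\end{enumerate}
\end{definition}

As in \cite[Definition 5.4]{A}, the sets $\si^\varepsilon$ and $\si$ are now
defined with the class in \eqref{eq:class} replaced by
\begin{equation}\label{eq:Holder}
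\bigcap_{\theta<1/2,\ \alpha<1+\gamma}
C^\theta_{\loc}((s,\tau);C(\T^3))\cap C((s,\tau);C^\alpha(\T^3)).
\end{equation}

\begin{theorem}[{\cite[Theorems 5.5 and 5.6]{A}}]\label{t:NSE}
Let $u$ be an annealed strong Leray-Hopf solution. Then
$\M^d(\si^\varepsilon)=0$ for all $\varepsilon\in(0,1)$, and $\HH^d(\si)=0$, in
each of the following cases.
\begin{enumerate}[{\rm(1)}]
\item $d=\frac12$.
\item $d=\frac{p_0}2\big(\frac2{p_0}+\gamma_0+\frac3{q_0}-1\big)>0$ and
$u\in L^{p_0}_{\loc}([0,\infty);B^{-\gamma_0}_{q_0,r_0})$ a.s., where
$p_0,r_0\in[2,\infty)$, $q_0\in(3,\infty)$ and
$0\leq\gamma_0<\min\{\gamma,\frac3{q_0},1-\frac3{q_0}\}$.
\end{enumerate}
\end{theorem}

Since $L^{q_0}\embed B^0_{q_0,q_0}$, case (2) covers bounds in
$L^{p_0}_tL^{q_0}_x$. Since $H^1\embed L^6$, case (1) is case (2) with $p_0=2$,
$q_0=r_0=6$ and $\gamma_0=0$. So only (2) needs a proof.

\subsection{Weak-strong uniqueness and proof of Theorem \ref{t:NSE}}
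We need the following uniqueness statement, which is proved at the end of this
subsection.

\begin{proposition}\label{p:ws}
Let $u$ be as in Definition \ref{d:LH}, and let \eqref{eq:energy} hold at the
time $s$. Let $\zeta\geq s$ be a bounded stopping time, and let $v$ solve
\eqref{eq:NSE} on $[s,\zeta]$ with $v(s)=u(s)$. If
\[
v\in C([s,\zeta];\Ls^2)\cap L^2(s,\zeta;H^1\cap L^\infty)\quad\text{a.s.},
\]
then $u=v$ on $[s,\zeta]$ a.s.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:NSE}]
\emph{Step 1: The setting.} Write $q=q_0$. Choose $\delta$, and then
$p\geq r_0$, such that
\[
\gamma_0<\delta<\min\{\gamma,\tfrac3q,1-\tfrac3q\},\qquad
\tfrac2p<1-\delta-\tfrac3q .
\]
Then $a=\frac12(1-\delta+\gamma_0)$ lies in $(\frac1p,\frac12)$. With
$\kappa=ap-1$, the setting $(\Hs^{-1-\delta,q},\Hs^{1-\delta,q},p,\kappa)$ is
admissible, and
\[
\Bs^{-\gamma_0}_{q,r_0}\embed\Bs^{-\gamma_0}_{q,p}=\Tr,
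\qquad X_1\embed L^\infty .
\]
Define $\bar q>3$ by $\frac3{\bar q}=\frac3q+\delta$, and let
$\beta=\frac12+\frac\delta4+\frac3{4q}<1$. The space $X_\beta$ has smoothness
$\frac3{2q}-\frac\delta2>0\geq-\gamma_0$, so $\beta>1-a$. Sobolev's embedding
gives $L^{\bar q}\embed H^{-\delta,q}$ and $X_\beta\embed L^{2\bar q}$. Hence
\begin{equation}\label{eq:bilinear}
\|\p[\nabla\cdot(v\otimes v')]\|_{X_0}\leq C\|v\otimes v'\|_{L^{\bar q}}
\leq C\|v\|_{X_\beta}\|v'\|_{X_\beta}.
\end{equation}
Thus Assumption \ref{a:equation} holds with $m=\rho_1=1$ and
\[
\e=2(1-\beta)-a=\tfrac12\big(1-\gamma_0-\tfrac3q\big).
\]
We regard $u$ as $\Tr$-valued by ignoring a $\dd t\otimes\P$-null set. Then
Assumption \ref{a:u}(2) holds with $\ell=p_0$, and $1-\ell\,\e=d$.

By Theorem \ref{t:main} and Remark \ref{r:class}, it remains to show for a.e.\
$s$ that $v_s$ agrees with $u$ and lies in the class \eqref{eq:Holder}. Fix $s$
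such that \eqref{eq:energy} holds and $u(s)\in\Tr$ a.s., and write $v=v_s$. It
suffices to argue on $[s,\zeta]$, where $\zeta$ is bounded and $(v,\zeta)$ is a
strong solution.

\emph{Step 2: $u=v$.} We have $v\in L^p_\kappa(X_1)\subseteq L^2(L^\infty)$. By
\eqref{eq:interp} with $k=2$ and \eqref{eq:bilinear}, also
$v\otimes v\in L^p_\kappa(L^{\bar q})\subseteq L^2(L^2)$. So
$F(v)\in L^2(\Hs^{-1,2})$. Since $u(s)\in\Ls^2$, Lemma \ref{l:transfer} gives
$v\in C(\Ls^2)\cap L^2(\Hs^{1,2})$, and Proposition \ref{p:ws} applies.

\emph{Step 3: H\"older regularity.} Let $\chi$ be any smooth function of time
that vanishes near $s$. Then $\chi v$ solves \eqref{eq:linear} with $\xi=0$,
$g=0$ and $f=\chi'v+\chi F(v)$. Lemma \ref{l:transfer} for $(X_0,X_1,p,0)$ shows
that $v$ is continuous on $(s,\zeta]$ with values in $B^{1-\delta-2/p}_{q,p}$. By
the choice of $p$, we get $v\in C((s,\zeta];C^\alpha)$ for some $\alpha>0$.

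Given such an $\alpha$, the paths of $f$ are bounded in $\Hs^{\nu-1,r}$ for all
$0<\nu<\alpha\wedge\gamma$ and $2<r<\infty$. By Lemma \ref{l:transfer},
\[
\chi v\in C([s,\zeta];B^{1+\nu-2/r}_{r,r})
\cap C^{\theta-1/r}([s,\zeta];H^{\nu,r}),\qquad\tfrac1r<\theta<\tfrac12 .
\]
Taking $r$ large gives the time regularity in \eqref{eq:Holder}. It also shows
that $\alpha$ may be replaced by any number below $1+(\alpha\wedge\gamma)$.
Finitely many repetitions reach any exponent below $1+\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ws}]
By stopping, we may assume that
\[
\sup_{[s,\zeta]}\|v-v(s)\|^2
+\int_s^\zeta\big(\|v\|_{H^1}^2+\|v\|_{L^\infty}^2\big)\,\dd t
\]
is bounded by a constant. Put $w=u-v$ and
$b(y_1,y_2,y_3)=\int_{\T^3}[(y_1\cdot\nabla)y_2]\cdot y_3\,\dd x$. For
$y\in\{u,v\}$ we claim that, on $[s,\zeta]$,
\begin{equation}\label{eq:product}
\begin{aligned}
\dd(y,v)={}&\big[\EE(y,v)+\EE(v,y)-b(y,y,v)-b(v,v,y)\big]\,\dd t\\
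&+2\sum_n(S_ny,v)\,\dd W^n .
\end{aligned}
\end{equation}
To see this, let $J_N$ be the Fej\'er means on $\T^3$, apply the
finite-dimensional It\^o product rule to $(J_Ny,v)$, and let $N\to\infty$. The
linear terms converge because $y,v\in L^\infty(L^2)\cap L^2(H^1)$, and
\eqref{eq:form} identifies their limit. The first trilinear term converges
because $(y\cdot\nabla)y\in L^2(L^1)$ and $v\in L^2(L^\infty)$. The second
converges, after an integration by parts, because $v\otimes v$ and $\nabla y$ lie
in $L^2(L^2)$.

On $\Hs^{1,2}$ the form $b$ is antisymmetric in its last two arguments. Hence
$b(v,v,v)=0$ and $b(u,u,v)+b(v,v,u)=b(w,w,v)$. By Definition \ref{d:LH}(1) and
our stopping, on $\Omega_k$ the drift in \eqref{eq:product} is integrable and the
stochastic integral is a martingale. Expand $\|w\|^2=\|u\|^2+\|v\|^2-2(u,v)$, and
use \eqref{eq:energy} and \eqref{eq:product}. For each stopping time
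$\eta\in[s,\zeta]$, we obtain
\begin{align*}
\E_k\|w(\eta)\|^2&\leq2\,\E_k\int_s^\eta\big[\EE(w,w)+b(w,w,v)\big]\,\dd t\\
&\leq C\,\E_k\int_s^\eta\big(1+\|v\|_{L^\infty}^2\big)\|w\|^2\,\dd t .
\end{align*}
In the last step we used $|b(w,w,v)|\leq\|v\|_{L^\infty}\|w\|\|\nabla w\|$ and
Young's inequality.

The random coefficient is removed by the usual time change. Let
$\Lambda(t)=\int_s^t(1+\|v\|^2_{L^\infty})\,\dd t'$ and
$\eta_r=\zeta\wedge\inf\{t\in[s,\zeta]:\Lambda(t)\geq r\}$. The function
$\varphi(r)=\E_k\|w(\eta_r)\|^2$ is bounded and measurable, and
\[
\varphi(r)\leq C\,\E_k\int_s^{\eta_r}\|w\|^2\,\dd\Lambda
\leq C\int_0^r\varphi(r')\,\dd r' .
\]
By Gr\"onwall's lemma, $\varphi=0$, so the middle term vanishes for all $r$ and
$k$. Thus $w=0$ a.e.\ on $[s,\zeta]\times\Omega$. Weak continuity of the paths
completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
A.~Agresti.
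\newblock Fractal dimension of singular times for SPDEs: Energy bounds,
criticality, and weak-strong uniqueness.
\newblock {\em arXiv preprint arXiv:2602.21981}, 2026.

\bibitem{AV1}
A.~Agresti and M.C. Veraar.
\newblock Nonlinear parabolic stochastic evolution equations in critical spaces
part I. Stochastic maximal regularity and local existence.
\newblock {\em Nonlinearity}, 35(8):4100--4210, 2022.

\bibitem{AVtorus}
A.~Agresti and M.C. Veraar.
\newblock Stochastic maximal $L^p(L^q)$-regularity for second order systems with
periodic boundary conditions.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60(1):413--430, 2024.

\bibitem{AVNS}
A.~Agresti and M.C. Veraar.
\newblock Stochastic Navier-Stokes equations for turbulent flows in critical
spaces.
\newblock {\em Comm. Math. Phys.}, 405(2):43, 2024.

\bibitem{BL}
J.~Bergh and J.~L\"ofstr\"om.
\newblock {\em Interpolation spaces. An introduction}.
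\newblock Springer-Verlag, Berlin, 1976.

\bibitem{Giga}
Y.~Giga.
\newblock Solutions for semilinear parabolic equations in $L^p$ and regularity of
weak solutions of the Navier-Stokes system.
\newblock {\em J. Differential Equations}, 62(2):186--212, 1986.

\bibitem{GZ}
N.~Glatt-Holtz and M.~Ziane.
\newblock Strong pathwise solutions of the stochastic Navier-Stokes system.
\newblock {\em Adv. Differential Equations}, 14(5-6):567--600, 2009.

\bibitem{Kukavica}
I.~Kukavica.
\newblock The fractal dimension of the singular set for solutions of the
Navier-Stokes system.
\newblock {\em Nonlinearity}, 22(12):2889--2900, 2009.

\bibitem{KX}
I.~Kukavica and F.~Xu.
\newblock Global existence of the stochastic Navier-Stokes equations in $L^3$
with small data.
\newblock {\em arXiv preprint arXiv:2410.02919}, 2024.

\bibitem{Leray}
J.~Leray.
\newblock Sur le mouvement d'un liquide visqueux emplissant l'espace.
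\newblock {\em Acta Math.}, 63(1):193--248, 1934.

\bibitem{RRS}
J.C. Robinson, J.L. Rodrigo, and W.~Sadowski.
\newblock {\em The three-dimensional Navier-Stokes equations}.
\newblock Cambridge University Press, Cambridge, 2016.

\bibitem{RS}
J.C. Robinson and W.~Sadowski.
\newblock Decay of weak solutions and the singular set of the three-dimensional
Navier-Stokes equations.
\newblock {\em Nonlinearity}, 20(5):1185--1191, 2007.

\bibitem{Scheffer}
V.~Scheffer.
\newblock Turbulence and Hausdorff dimension.
\newblock In {\em Turbulence and Navier-Stokes equations}, Lecture Notes in
Math., Vol. 565, pages 174--183. Springer, Berlin, 1976.

\end{thebibliography}
\end{document}
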